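\documentclass[a4paper,11pt]{article}
\usepackage[margin=1.25in]{geometry}
\usepackage[round]{natbib}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\DeclareMathOperator{\var}{var}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}

\title{\textbf{Strategic Attribute Learning: A Short Proof}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Benkert, Matyskov\'a, and Starkov show that a researcher who tests attributes on behalf of a decision-maker with other preferences behaves like a single player with auxiliary weights. We prove their theorem in full with one identity and one inequality. The identity compares the researcher's payoff with his payoff under full information and replaces the covariance calculation. The inequality verifies the optimal allocation in the game and in the single-player problem at once. It also gives existence, uniqueness, and the closed form, without first-order conditions or concavity.
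\end{abstract}

\section{Introduction}

A regulator who sets a pollution limit needs evidence on health, on jobs, and on prices. The expert who decides how much of each to gather may rank these concerns differently than she does. His choice then depends both on what he would like to know and on how she will react to it.

\citet{BMS}, henceforth BMS, solve this problem for independent normal attributes and quadratic losses. Let $\alpha^R_k$ and $\alpha^D_k$ be the weights that the researcher and the decision-maker put on attribute $k$. The main result of BMS, their Theorem~2, says that the researcher divides his tests as would a single player with weights
\[
\hat\alpha_k=\sqrt{\max\big\{(\alpha^R_k)^2-(\alpha^R_k-\alpha^D_k)^2,\,0\big\}}.
\]
We give a shorter proof, in which each part of this formula has a visible source. The difference of squares is a difference of two posterior variances. The square root and the truncation both come from minimizing $x+c/x$ over a half-line.

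Section~\ref{sec:model} restates the model. In Section~\ref{sec:single}, we solve the single-player allocation problem by a direct comparison that allows coefficients of either sign (Lemma~\ref{lem:alloc}). In Section~\ref{sec:strategic}, we observe that the researcher's error has the same posterior mean as the gap between the two bliss points. Their mean squares therefore differ only through their variances (Lemma~\ref{lem:payoff}). This turns the researcher's problem into an instance of Lemma~\ref{lem:alloc}, and the main result follows (Theorem~\ref{thm:main}). Section~\ref{sec:conclusion} concludes. The appendix contains all proofs. Beyond the basic properties of conditional expectation, they use only the fact that precisions add in normal updating.

\paragraph*{Related literature.}
The closest argument is that of BMS. They expand the researcher's ex ante loss, find the variance of the decision, and compute its covariance with his bliss point from the formula for posterior means (their Lemma~2). They then rewrite the covariance in terms of posterior variances, differentiate, and pass to an adjusted objective, which they match with the single-player objective (their Lemma~1). Uniqueness and the closed form come from a Karush--Kuhn--Tucker system and two integrations (their Theorem~3). Our proof needs no formula for posterior means, no covariance, no adjusted objective, and no derivative. The results are theirs, and so are the reduced objective in \eqref{eq:reduced} and the formula \eqref{eq:tau}, both of which appear in their proofs. Our contribution is the shorter route.

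The trade-off between covariance and variance used by BMS appears earlier in \citet{Bardhi}. Another route to the reduced objective goes through \citet{Tamura}, who shows that the sender's loss in quadratic persuasion is affine in the covariance matrix of posterior means; see also \citet[Section~III]{ML}. One would derive that representation, identify its coefficient matrix, and convert to posterior variances by the law of total variance. The problem with a test budget would still have to be solved. Lemma~\ref{lem:payoff} is equivalent to these representations in the present model, but reaches posterior variances in one step. For a constant bias, it reduces to the familiar fact that the sender's loss is the residual variance plus the squared bias \citep{CS}.

The single-player solution is a form of water-filling \citep[Example~5.2]{BV} and a relative of the sample allocation of \citet{Neyman}. BMS note that it can also be derived from \citet{LMS}. To verify it, we put a price on the budget. The observation that such a verification requires no convexity is classical \citep{Everett}.

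\section{Model}\label{sec:model}

\subsection{Setup}

The model is that of BMS, with no added assumptions.

\paragraph*{Players.} A researcher ($R$, he) gathers evidence, and a decision-maker ($D$, she) acts on it.

\paragraph*{Attributes.} The attributes $\tilde\theta_1,\dots,\tilde\theta_K$, $K\ge2$, are independent, with common prior $\tilde\theta_k\sim\mathcal N(\mu^0_k,\Sigma^0_k)$ and $\Sigma^0_k>0$. We write $p_k:=1/\Sigma^0_k$ for the prior precision.

\paragraph*{Actions.} Given a budget $T>0$, the researcher picks a test allocation from $\mathcal T:=\{\tau\in\R^K_+:\sum_k\tau_k\le T\}$. It generates signals $\tilde s_k=\tilde\theta_k+\tilde\varepsilon_k$, where the errors $\tilde\varepsilon_k\sim\mathcal N(0,1/\tau_k)$ are independent of each other and of the attributes. A signal with $\tau_k=0$ carries no information. The decision-maker picks $d\in\R$.

\paragraph*{Payoffs.} Player $i\in\{R,D\}$ has commonly known weights $\alpha^i\in\R^K_+$, bliss point $\tilde b^i:=\sum_k\alpha^i_k\tilde\theta_k$, and utility $-(d-\tilde b^i)^2$.

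\paragraph*{Timing.} The researcher moves first. The decision-maker sees $\tau$ and the realized signals $s$, and then chooses $d$.

\paragraph*{Equilibrium.} After every $(\tau,s)$, the decision-maker updates by Bayes' rule and maximizes her expected utility. Foreseeing this, the researcher maximizes his ex ante expected utility $V^R(\tau)$ over $\mathcal T$. Ties are broken toward abstention: if $\tau=0$ is a maximizer, he chooses it.

\subsection{Preliminary analysis: belief updating}

Fix $\tau$, and let $\E_s$ and $\var_s$ denote the mean and variance given $s$. The pairs $(\tilde\theta_k,\tilde s_k)$ are independent across $k$, so the attributes remain independent given $s$. Attribute $k$ has posterior precision $p_k+\tau_k$. Hence, for any $w\in\R^K$,
\begin{equation}\label{eq:var}
\var_s\Big(\sum_k w_k\tilde\theta_k\Big)=\sum_k\frac{w_k^2}{p_k+\tau_k}.
\end{equation}
For any $d\in\R$ and any random variable $\tilde x$ with finite variance,
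\begin{equation}\label{eq:mse}
\E_s\big[(\tilde x-d)^2\big]=\big(\E_s[\tilde x]-d\big)^2+\var_s(\tilde x).
\end{equation}
Thus the decision-maker's unique best response is $d^*=\E_s[\tilde b^D]$, and her expected loss is $\var_s(\tilde b^D)$.

\section{The single-player case}\label{sec:single}

The single-player problem with weights $\alpha$ is the case $\alpha^R=\alpha^D=\alpha$, with the same tie-breaking rule. By \eqref{eq:var}, the player minimizes
\[
L_c(\tau):=\sum_k\frac{c_k}{p_k+\tau_k}
\]
with $c_k=\alpha_k^2$. We solve this problem for all real coefficients, which takes no extra work and will cover the game as well.

For nonzero $a\in\R^K_+$, define the allocation $\tau^*(a)$ by
\begin{equation}\label{eq:tau}
\tau^*_k(a):=\max\{za_k-p_k,\,0\},\qquad\text{where $z>0$ makes }\sum_k\tau^*_k(a)=T.
\end{equation}
Exactly one such $z$ exists: as a function of $z$, the sum is continuous, zero at $z=0$, unbounded, and strictly increasing once positive. Set $\tau^*(0):=0$.

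\begin{lemma}\label{lem:alloc}
Let $c\in\R^K$ and $a_k:=\sqrt{\max\{c_k,0\}}$. Then $\tau^*(a)$ minimizes $L_c$ on $\mathcal T$. If $a\ne0$, it is the only minimizer.
\end{lemma}

To see where \eqref{eq:tau} comes from, charge a price $1/z^2$ per test. Each attribute then poses its own problem: choose a posterior precision $x\ge p_k$ to minimize $x+z^2c_k/x$. The answer is $\max\{p_k,za_k\}$, whatever the sign of $c_k$.

\begin{theorem}[BMS, Theorems 1 and 3]\label{thm:single}
The single-player problem with weights $\alpha\in\R^K_+$ has the unique solution $\tau^*(\alpha)$.
\end{theorem}

BMS write this solution using budget thresholds, which can be read off \eqref{eq:tau}. Drop the attributes with zero weight, which are never tested, and order the rest so that $z_j:=p_j/\alpha_j$ is nondecreasing. Attribute $j$ enters when $z$ reaches $z_j$, that is, at the budget $\bar T_j=\sum_{l<j}(z_j\alpha_l-p_l)$. From then on its allocation is linear in $z$ with slope $\alpha_j$. The part of the budget between $\bar T_j$ and $\bar T_{j+1}$ is therefore shared among attributes $1,\dots,j$ in proportion to their weights, where the last threshold is $+\infty$. Adding these shares gives their formula.

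\section{Strategic players}\label{sec:strategic}

Now let the weights differ, and call $\tilde g:=\tilde b^R-\tilde b^D$ the \emph{gap}. If the state were revealed, the decision would be $\tilde b^D$ and the researcher's expected loss would be $\E[\tilde g^2]$. We measure his loss from this benchmark, which does not depend on $\tau$.

\begin{lemma}\label{lem:payoff}
For every $\tau\in\mathcal T$,
\[
-V^R(\tau)=\E[\tilde g^2]+\E\big[\var_s(\tilde b^R)-\var_s(\tilde g)\big].
\]
\end{lemma}

The researcher thus wants the tests to reveal his bliss point and to conceal the gap. Attribute $k$ has weight $\alpha^R_k$ in the former and $\alpha^R_k-\alpha^D_k$ in the latter. Accordingly, let
\[
\lambda_k:=(\alpha^R_k)^2-(\alpha^R_k-\alpha^D_k)^2,
\qquad
\hat\alpha_k:=\sqrt{\max\{\lambda_k,0\}}.
\]

\begin{theorem}[BMS, Theorem 2]\label{thm:main}
The game has a unique equilibrium test allocation. It is $\tau^*(\hat\alpha)$, the solution of the single-player problem with weights $\hat\alpha$.
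\end{theorem}

When $\lambda_k\le0$, a test of attribute $k$ removes at least as much variance from the gap as from the researcher's bliss point, and he does not run it. This happens exactly when $\alpha^D_k=0$ or $\alpha^D_k\ge2\alpha^R_k$. He abstains if it happens for every attribute, and otherwise spends the whole budget.

\subsection{Non-normal attributes}

Lemma~\ref{lem:alloc} supplies existence, uniqueness, and the formula. If one asks only that the two problems have the same solutions, it is enough to combine Lemma~\ref{lem:payoff} with the truncation step of BMS, recast as a transfer of tests. Normality is then unnecessary.

\begin{proposition}\label{prop:general}
Let the attributes have any prior with finite variances. Suppose that the pairs $(\tilde\theta_k,\tilde s_k)$ are independent across $k$ under every $\tau$, and that $\E[\var(\tilde\theta_k\mid\tilde s_k)]=v_k(\tau_k)$ for strictly decreasing functions $v_k$. Then an allocation is an equilibrium allocation if and only if it solves the single-player problem with weights $\hat\alpha$.
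\end{proposition}

\section{Conclusion}\label{sec:conclusion}

Measured from full information, the researcher's loss is a difference of two posterior variances. One inequality then solves his problem together with the single-player problem. The proof also shows what each assumption does. Quadratic losses give Lemma~\ref{lem:payoff}, which holds for any signals and for correlated attributes. Independence splits both variances across attributes, which produces the auxiliary weights. Normality gives each term the form $c_k/(p_k+\tau_k)$, and with it uniqueness and the closed form.

\appendix
\section{Main Proofs}

\subsection{Proofs for Section \ref{sec:single}: The single-player case}

\subsubsection{Proof of Lemma \ref{lem:alloc}}

If $a=0$, then every $c_k\le0$, so each term of $L_c$ is minimized at $\tau_k=0$.

Let $a\ne0$ and take $z$ from \eqref{eq:tau}. For $\tau\in\mathcal T$, put $x_k:=p_k+\tau_k$ and $y_k:=p_k+\tau^*_k(a)=\max\{p_k,za_k\}$. Since $\sum_k(x_k-y_k)=\sum_k\tau_k-T\le0$,
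\[
z^2\big[L_c(\tau)-L_c(\tau^*(a))\big]
=-\sum_k(x_k-y_k)\frac{z^2c_k}{x_ky_k}
\ \ge\ \sum_k(x_k-y_k)\Big(1-\frac{z^2c_k}{x_ky_k}\Big).
\]
If $x_k>y_k$, then $x_ky_k>y_k^2\ge z^2a_k^2\ge z^2c_k$. If $x_k<y_k$, then $y_k>p_k$, so $y_k=za_k>0$ and $x_ky_k<y_k^2=z^2c_k$. In both cases the $k$th term on the right is strictly positive. Hence $L_c(\tau)>L_c(\tau^*(a))$ unless $\tau=\tau^*(a)$.\qed

\subsubsection{Proof of Theorem \ref{thm:single}}

Apply Lemma~\ref{lem:alloc} with $c_k=\alpha_k^2$, so that $a=\alpha$. If $\alpha=0$, the tie-breaking rule selects $\tau^*(0)=0$.\qed

\subsection{Proofs for Section \ref{sec:strategic}: Strategic players}

\subsubsection{Proof of Lemma \ref{lem:payoff}}

Since $d^*=\E_s[\tilde b^D]$, we have $\E_s[\tilde b^R]-d^*=\E_s[\tilde g]$. By \eqref{eq:mse},
\[
\E_s\big[(\tilde b^R-d^*)^2\big]
=\big(\E_s[\tilde g]\big)^2+\var_s(\tilde b^R)
=\E_s[\tilde g^2]-\var_s(\tilde g)+\var_s(\tilde b^R).
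\]
Now take the expectation over the signals.\qed

\subsubsection{Proof of Theorem \ref{thm:main}}

Lemma~\ref{lem:payoff} and \eqref{eq:var}, with $w=\alpha^R$ and $w=\alpha^R-\alpha^D$, give
\begin{equation}\label{eq:reduced}
-V^R(\tau)=\E[\tilde g^2]+L_\lambda(\tau).
\end{equation}
The first term is constant in $\tau$. By Lemma~\ref{lem:alloc} with $c=\lambda$, and by the tie-breaking rule if $\hat\alpha=0$, the researcher's unique choice is $\tau^*(\hat\alpha)$. By Theorem~\ref{thm:single}, this is the single-player solution for weights $\hat\alpha$.\qed

\subsubsection{Proof of Proposition \ref{prop:general}}

The proof of Lemma~\ref{lem:payoff} uses only finite variances, and the attributes are still independent given $s$. So the researcher minimizes $\sum_k\lambda_kv_k(\tau_k)$, while the single player minimizes $\sum_k\max\{\lambda_k,0\}v_k(\tau_k)$.

If no $\lambda_k$ is positive, $\tau=0$ minimizes both sums and is selected in both problems. Otherwise fix $j$ with $\lambda_j>0$. If an allocation tests any attribute with $\lambda_k\le0$, moving all such tests to $j$ strictly lowers both sums. Both problems can therefore be confined to allocations with no such tests. On these the two sums differ by a constant, so they have the same minimizers.\qed

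\end{document}
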